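# Large deviations for the empirical measure of the bouncy particle sampler

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bouncy particle sampler is a standard piecewise deterministic method for Markov chain Monte Carlo. In dimension two and higher, the large deviations of its empirical measure have remained open, because singular measures have finite Donsker–Varadhan rate. We prove a large deviation principle in every dimension. The rate function at a measure is the smallest limiting Donsker–Varadhan cost of approximating it by absolutely continuous measures. We show that this equals the Donsker–Varadhan functional for almost every smooth potential, and for spherically symmetric potentials. For every anisotropic Gaussian target, however, the Donsker–Varadhan lower bound is false. The longest axis of the Gaussian is unstable, and staying close to it has an additional cost, given by a Lyapunov exponent. In the plane we determine the rate function on this axis exactly.

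## 1. Introduction

Markov chain Monte Carlo (MCMC) methods estimate integrals against a target distribution by time averages along a Markov process. The bouncy particle sampler (BPS) [PW12, BVD18] uses a particle that moves in straight lines, reflects off the level sets of the target density at random times, and occasionally draws a new velocity. Together with the zig-zag process, it is the main example of a piecewise deterministic sampler.

The error of a time average is governed by the empirical measure, and large deviation rate functions have therefore been used to compare and tune samplers [DLPD12, RS15]. For piecewise deterministic samplers this programme began in [BNS21], with a large deviation principle (LDP) for the one-dimensional zig-zag process. The problem of characterizing the rate function in higher dimensions, including for the BPS, is raised in [Sc21]. The closest recent work is by Arndt and Nyquist [AN26]. They prove an upper bound for a general class of processes and discuss the BPS on the torus in that context. Their lower bound requires an approximation hypothesis, which they verify for the one-dimensional zig-zag process.

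General theory leaves a gap. The Donsker–Varadhan functional $I$ gives an upper bound, whereas for irreducible processes the lower bound is available with $I$ restricted to absolutely continuous measures [Ja90, Wu00, JK08]; see also [LW09]. Jain and Krylov [JK08] match the latter by a local upper bound in the $\tau$-topology. That topology separates a singular measure from nearby absolutely continuous ones, so the behaviour in the weak topology is left undecided.

Milinanni and Nyquist [MN24] closed this gap for Metropolis–Hastings chains. They showed that the singular part of a measure of finite rate is sustained by rejections alone. They then spread this part over small balls, at a cost that vanishes in the limit. We take this idea as our starting point. For the BPS, the singular part is sustained by trajectories that never refresh their velocity. These trajectories move, so we must spread them over thin tubes, and the tubes may have exponentially small volume. Our results are as follows.

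- The BPS satisfies an LDP in every dimension, with a rate function $J$ that includes the cost of spreading (Theorem 4.1).
- This cost vanishes, so that $J=I$, for generic potentials and for spherically symmetric ones (Theorem 4.2).
- For a Gaussian target, $J=I$ holds if and only if the target is isotropic. The discrepancy is visible in time averages of a function of position (Theorem 4.3 and Corollary 4.4).

Several tools are borrowed. Concatenation of blocks is classical [DS89], and the rank argument of Section 4.1 is in the spirit of [BH12]. Lyapunov exponents enter large deviations of deterministic systems through volumes of tubes in [Yo90]. Negative powers of a distance are used as test functions for random flows in [BS88], and invariant cones for billiards appear in [Wo86]. We treat unit speed and a constant refreshment rate. Where $J\ne I$, we obtain an exact formula for the correction only on the long axis of a planar Gaussian.

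Section 2 contains preliminaries and Section 3 the assumptions. The main results are stated in Section 4. Sections 5 and 6 prove the upper and lower bounds, Section 7 treats the approximation of singular measures, and Section 8 treats Gaussian targets.

## 2. Preliminaries

### 2.1. Notation and definitions

Let $d\ge2$, and let $\mathcal X$ be $\mathbb R^d$ or $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. The state space is $E=\mathcal X\times S^{d-1}$. We write $\sigma$ for the uniform distribution on the sphere and $\mathrm{vol}=dx\otimes\sigma$. Set $E_\rho=\{(x,v):|x|\le\rho\}$, with the convention $E_\rho=E$ on the torus. The space $\mathcal P(E)$ carries the weak topology, metrized by the bounded Lipschitz distance $d_{BL}$. Positive constants $c,C$ may change from line to line.

Relative entropy is denoted by $R(\cdot\|\cdot)$, and $R_T(\cdot\|\cdot)$ is the relative entropy of two path laws restricted to $[0,T]$. Besides the chain rule and monotonicity under measurable maps, we use the standard inequalities

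$$\mathbb E_QF\le R(Q\|P)+\log\mathbb E_Pe^F,\tag{2.1}$$

$$Q(A)\log\frac1{P(A)}\le R(Q\|P)+1,\qquad \mathbb E_Q\Big[1_A\log\frac{dQ}{dP}\Big]\le R(Q\|P)+1.\tag{2.2}$$

### 2.2. Large deviations for empirical measures of a Markov process

Let $Z$ be a Feller process on $E$ with laws $\mathbb P_z$, transition kernels $P_t$ and generator $\mathcal L$. Its empirical measure is $L_T=T^{-1}\int_0^T\delta_{Z_t}dt$. All LDPs have speed $T$. A *weak* LDP requires the upper bound only for compact sets.

Let $\mathcal D^+$ consist of the functions in the domain of $\mathcal L$ on $C_b(E)$ that have positive infimum. The Donsker–Varadhan functional

$$I(\nu)=\sup_{u\in\mathcal D^+}\ -\nu(\mathcal Lu/u)$$

is convex and lower semicontinuous. For $u\in\mathcal D^+$, the variable $u(Z_T)u(Z_0)^{-1}e^{-TL_T(\mathcal Lu/u)}$ has mean one. By Chebyshev's inequality, the upper bound with rate $I$ therefore holds on compact sets, from every starting point. By (2.1), every path law $Q$ with initial law $\nu_0$ satisfies

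$$-T\,\mathbb E_QL_T(\mathcal Lu/u)\le R_T(Q\|\mathbb P_{\nu_0})+\mathbb E_Q[\log u(Z_0)-\log u(Z_T)].\tag{2.3}$$

We say that $Q$ *realizes $\nu$ at cost $h$* if $\mathbb E_QL_T\Rightarrow\nu$ and $\limsup_T T^{-1}R_T(Q\|\mathbb P_{\nu_0})\le h$. In that case (2.3) gives $I(\nu)\le h$. We use the following converse.

**Theorem 2.1** ([DV83, Sections 3 and 6]). *Suppose that $z\mapsto\mathbb P_z$ is weakly continuous. There is an affine functional $H$ on the stationary laws on $D(\mathbb R,E)$, with values in $[0,\infty]$, with the following properties. If $Q$ has one-time marginal $\nu$, then $R_T(Q\|\mathbb P_\nu)\le TH(Q)$ for all $T$. Moreover, $I(\nu)$ is the infimum of $H(Q)$ over all stationary $Q$ with marginal $\nu$.*

### 2.3. The bouncy particle sampler

Fix a potential $U$ and a refreshment rate $\lambda>0$. The BPS $Z_t=(X_t,V_t)$ moves with velocity $V_t$ between jumps, which are of two types.

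- At rate $\Lambda(x,v)=(v\cdot\nabla U(x))_+$ it *bounces*: $v$ becomes $B_xv=v-2(v\cdot\mathbf n)\mathbf n$, where $\mathbf n=\nabla U(x)/|\nabla U(x)|$.
- At rate $\lambda$ it *refreshes*: $v$ is redrawn from $\sigma$.

We write $\mathbb P^0_z$ for the law of the process with $\lambda=0$.

Given $Z_0$, a path $\omega$ on $[0,T]$ is described by its jump times, their types and the refreshed velocities. If there are $k$ refreshments, these data have density $\lambda^ke^{-\lambda T}p_T(\omega)$, where

$$p_T(\omega)=\exp\Big(-\int_0^T\Lambda(\omega_t)\,dt\Big)\prod_{\text{bounce times }t}\Lambda(\omega_{t-}).\tag{2.4}$$

Where this density is positive, both it and the path depend continuously on $Z_0$. By Scheffé's lemma, the law of the data is continuous in $Z_0$ in total variation. In particular, Theorem 2.1 applies.

The probability measure $\pi\propto e^{-U}\mathrm{vol}$ is invariant, also when $\lambda=0$. With $\iota(x,v)=(x,-v)$, the process is reversible up to $\iota$ (see [AL21]):

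$$\pi(f\,P_tg)=\pi\big((g\circ\iota)\,P_t(f\circ\iota)\big).\tag{2.5}$$

Finally, free flights and the map $\mathcal B(x,v)=(x,B_xv)$ preserve $\mathrm{vol}$.

## 3. Assumptions

We assume the following throughout.

**(A.1)** $U\in C^2(\mathcal X)$. If $\mathcal X=\mathbb R^d$, then $\|\nabla^2U(x)\|\le Ce^{C|x|}$.

**(A.2)** If $\mathcal X=\mathbb R^d$, then $x\cdot\nabla U(x)\ge-C|x|$, and $U(x)/|x|\to\infty$ as $|x|\to\infty$.

Compact sets are known to be small for the BPS [DBD19]. We need a quantitative version.

**Lemma 3.1.** *There is a constant $C$ such that, for every $\rho\ge1$ and some $s_\rho\le C\rho$,*

$$P_{s_\rho}(z,\cdot)\ge e^{-C\rho}\,\pi(\cdot\cap E_\rho),\qquad z\in E_\rho .$$

*Proof.* Let $\mathcal X=\mathbb R^d$, $(x,v)\in E_1$ and $s\in[20,40]$. Consider paths with no bounce and two refreshments, at times $s_1\le1$ and $s_1+u$, with new velocities $v_1,v_2$. They stay in $E_{41}$, so the density of these data is bounded below. With $\ell=s-s_1$,

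$$X_s=x+s_1v+\ell v_2+y,\qquad y=u(v_1-v_2).$$

A prescribed $X_s$ in the unit ball corresponds to some $y$ with $|y+\ell v_2|\le3$. This $y$ is attained by

$$u=\frac{|y|^2}{-2y\cdot v_2}\le\frac{(\ell+3)^2}{2(\ell-3)}<\ell,\qquad v_1=v_2+y/u.$$

The map $(u,v_1)\mapsto y$ is Lipschitz, so the image of $du\,\sigma(dv_1)$ dominates a multiple of Lebesgue measure on its range. Hence

$$P_s(z,\cdot)\ge c\,\pi(\cdot\cap E_1),\qquad z\in E_1,\ s\in[20,40].\tag{3.1}$$

Applied to the periodic lift, with all lengths multiplied by $\sqrt d$, this argument proves the lemma on the torus.

Next let $1<|x|\le\rho$ and $\delta=e^{-C_1\rho}$, with $C_1$ large. By (A.1), with probability at least $c\delta^d$ the first jump is a refreshment before time $\delta$, to a velocity within $\delta$ of $-x/|x|$. Until time $|x|$, the resulting flight stays within $O(\rho\delta)$ of the segment from $x$ to $0$. By (A.1) and (A.2), $\Lambda$ is bounded along it, uniformly in $\rho$. Thus $Z_{|x|}\in E_1$ with probability at least $e^{-C\rho}$. Iterating (3.1) gives $P_s(z,E_1)\ge e^{-C\rho}$ for $s=\rho+20$ and all $z\in E_\rho$. For $A\subset E_\rho$, (2.5) then yields

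$$\int_{E_1}P_s(y,A)\,\pi(dy)=\int_AP_s(\iota z,E_1)\,\pi(dz)\ge e^{-C\rho}\pi(A).$$

Combining these two bounds with (3.1) proves the claim, with $s_\rho=2s+20$. ∎

The next condition is used only to identify the rate function. On $\{\Lambda>0\}$, let $Y=(Y_1,Y_2)$ be the pullback under $\mathcal B$ of the free-flight vector field $(v,0)$. Since $\mathcal B$ is an involution, writing $v'=B_xv$ we have

$$Y_1=v',\qquad Y_2=-2\big[(\dot{\mathbf n}\cdot v')\mathbf n+(\mathbf n\cdot v')\dot{\mathbf n}\big],\qquad \dot{\mathbf n}=\frac{(\mathrm{Id}-\mathbf n\mathbf n^{\mathsf T})\nabla^2U\,v'}{|\nabla U|}.$$

**Condition 3.2.** For every $(x,v)\in E$ and all $\alpha,\beta\perp v$, not both zero, the function

$$G(t)=\alpha\cdot Y_1(x+tv,v)+(\beta-t\alpha)\cdot Y_2(x+tv,v)$$

is nonzero for almost every $t$ with $\Lambda(x+tv,v)>0$.

The condition is generic. Let $\mathcal W$ be a finite-dimensional space of smooth functions, with bounded derivatives, that realizes every jet of order $4d-2$ at every point. On $\mathbb R^d$ one may take $e^{-|x|^2}$ times the polynomials of degree at most $4d-2$. On $\mathbb T^d$ one may take the trigonometric polynomials of that degree.

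**Proposition 3.3.** *If $U$ is smooth, then $U+\psi$ satisfies Condition 3.2 for Lebesgue-almost every $\psi\in\mathcal W$.*

*Proof.* Suppose that the condition fails. Then the zeros of some $G$ accumulate at a point $t_0$ with $\Lambda>0$ and $\beta-t_0\alpha\neq0$, and all derivatives of $G$ vanish at $t_0$. After shifting and normalizing, we may assume that $t_0=0$ and $|\beta|=1$. Such quadruples $(x,v,\alpha,\beta)$ range over a manifold of dimension $4d-4$.

Put $w=(\mathbf n\cdot\beta)v-(\mathbf n\cdot v)\beta$. This vector is orthogonal to $\mathbf n$, and it is nonzero because $\mathbf n\cdot v>0$. At $t=0$ we have $\beta\cdot Y_2=-2\dot{\mathbf n}\cdot w$. Writing $\tilde U=U+\psi$, it follows that

$$G^{(k)}(0)=-\frac{2\,\partial_v^k\partial_{v'}\partial_w\tilde U(x)}{|\nabla\tilde U(x)|}+(\text{terms involving derivatives of }\tilde U\text{ of order at most }k+1).$$

By this triangular structure, the map $(\psi,x,v,\alpha,\beta)\mapsto(G^{(k)}(0))_{0\le k\le4d-4}$ is a submersion on the open set where $v\cdot\nabla\tilde U(x)>0$. Its zero set is a manifold of dimension $\dim\mathcal W-1$, so its projection to $\mathcal W$ is null. ∎

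## 4. Large deviations for the bouncy particle sampler

For $\nu\in\mathcal P(E)$ and bounded measurable $f:E\to\mathbb R^k$, define

$$J(\nu)=\lim_{\delta\downarrow0}\inf\{I(\mu):\mu\ll\pi,\ d_{BL}(\mu,\nu)<\delta\},$$

$$J_f(y)=\lim_{\delta\downarrow0}\inf\{I(\mu):\mu\ll\pi,\ |\mu(f)-y|<\delta\}.$$

Both functions are convex and lower semicontinuous. Also $J\ge I$, with equality at every $\nu\ll\pi$.

**Theorem 4.1.** *Each of the following holds under $\mathbb P_\pi$, and under $\mathbb P_z$ for $\pi$-almost every $z$.*

*(a) For a given bounded measurable $f:E\to\mathbb R^k$, the averages $L_T(f)$ satisfy the LDP with rate function $J_f$.*

*(b) The measures $L_T$ satisfy the weak LDP with rate function $J$. On the torus this is a full LDP.*

*The lower bounds hold for every $z$. If $J=I$, then (b) holds for every $z$.*

On $\mathbb R^d$, exponential tightness can fail. If $U$ is spherically symmetric, bounces conserve $|x\wedge v|$, so the measures $\pi(\cdot\mid|x\wedge v|\ge\rho)$ are invariant under $\mathbb P^0$. They satisfy $J=I\le\lambda$ and are not tight. Thus (b) cannot in general be improved to an LDP with compact level sets.

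**Theorem 4.2.** *If $U$ satisfies Condition 3.2, or if $\mathcal X=\mathbb R^d$ and $U$ is spherically symmetric, then $J=I$.*

We turn to anisotropic Gaussians. After a rigid motion and a common rescaling of space and time, which changes only $\lambda$, we have

$$U(x)=\tfrac12\sum_j\kappa_jx_j^2,\qquad1=\kappa_1\le\dots\le\kappa_d=\kappa,\qquad\kappa>1.\tag{4.1}$$

The set $\mathbb A=\mathbb Re_1\times\{\pm e_1\}$ is invariant under $\mathbb P^0$. On it, the particle makes alternating excursions from the origin. The turning distances $a$ are independent with law $m(da)=ae^{-a^2/2}da$, and an excursion lasts $2a$. The stationary law $\pi_{\mathbb A}$ has standard normal position and uniform direction.

Let $\xi=(x_d,v_d)$. Along any path without refreshments we have exactly $\xi_t=M_t\xi_0$. Here $M_t\in SL_2(\mathbb R)$ is the ordered product of the matrices

$$\begin{pmatrix}1&u\\0&1\end{pmatrix}\ \text{ for a flight of duration }u,\qquad\begin{pmatrix}1&0\\-\kappa\zeta&1\end{pmatrix}\ \text{ for a bounce, where }\zeta=\frac{2\Lambda}{|\nabla U|^2}.\tag{4.2}$$

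Let $o=(0,e_1)$, and let $\tau_n$ be the time of the $n$th return to $o$. For $g\in C_b(\mathbb A)$ and $q>0$, set

$$\Xi_n(\gamma,q)=\mathbb E^0_o\Big[e^{\int_0^{\tau_n}(g(Z_t)-\gamma)dt}\,\|M_{\tau_n}\|^{-q}\Big],\qquad\Psi_q(g)=\inf\{\gamma:\Xi_n(\gamma,q)\le1\text{ for all }n\ge1\}.$$

Thus $\Psi_1(g)$ is a Feynman–Kac growth rate in which each path is penalized by its transverse expansion. Define $\gamma_\kappa>0$ by

$$\int e^{2\gamma_\kappa a}\,m(da)=(\sqrt\kappa+\sqrt{\kappa-1})^2.$$

**Theorem 4.3.** *Let $U$ be given by (4.1). For every $\nu\in\mathcal P(\mathbb A)$,*

$$J(\nu)\ \ge\ \lambda+\sup_{g\in C_b(\mathbb A)}\{\nu(g)-\Psi_1(g)\}\ \ge\ \lambda+\gamma_\kappa .\tag{4.3}$$

*If $d=2$, the first inequality is an equality. In contrast, $I(\pi_{\mathbb A})\le\lambda$.*

**Corollary 4.4.** *For a Gaussian target, $J=I$ if and only if the covariance is a multiple of the identity. For (4.1), let $f(x)=\min\{1,\operatorname{dist}(x,[-K,K]e_1)\}$ with $K$ large. Then*

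$$\inf\{I(\nu):\nu(f)=0\}<\lambda+\gamma_\kappa\le J_f(0),$$

*and the upper bound in Theorem 4.1(a) fails at the starting point $o$.*

### 4.1. Properties of the rate function

We first locate the singular part of a measure of finite rate. Call a jump *regularizing* if it is a refreshment, or if it is a bounce and Condition 3.2 holds.

**Lemma 4.5.** *Let $\mathrm{vol}(N)=0$ and $z\in E$. For almost every $t$, the event that $Z_t\in N$ and at least $2d-2$ regularizing jumps have occurred before $t$ is $\mathbb P_z$-null.*

*Proof.* Fix a finite sequence of jump types. Regard the state after $j$ jumps and a further flight as a function of the flight durations $s_0,\dots,s_j$ and the refreshed velocities. This function is $C^1$ on the open set where all bounce rates are positive. Let $W_j(s_j)$ be the range of its differential. This space contains the flight direction, and it is the image of $W_j(0)$ under $(\delta x,\delta v)\mapsto(\delta x+s_j\delta v,\delta v)$.

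Suppose that the next jump is a refreshment to $v_*$. Let $F$ be the projection of $W_j(s_j)$ onto positions. Then

$$\dim W_j\le\dim F+d-1,\qquad W_{j+1}(0)=(F+\mathbb Rv_*)\times v_*^\perp .$$

If $F=\mathbb R^d$, then $W_{j+1}$ is the full tangent space. Otherwise $\dim W_{j+1}>\dim W_j$ for almost every $v_*$.

Suppose that the next jump is a bounce. Then $W_{j+1}(0)=D\mathcal B\,(W_j(s_j)+\mathbb RY)$, so the dimension does not decrease. If $W_j(0)$ is proper, it is annihilated by a nonzero pair $(\alpha,\beta)$, both orthogonal to the current velocity. The relation $Y\in W_j(s_j)$ then implies $G(s_j)=0$. Under Condition 3.2, the dimension therefore increases for almost every $s_j$.

Since $\dim W_0=1$ and $\dim E=2d-1$, Fubini's theorem shows that the map is a submersion almost everywhere after $2d-2$ regularizing jumps. The preimage of $N$ is then null. The probability in the statement, integrated over $t$, is a countable sum of integrals over such preimages. ∎

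**Proposition 4.6.** *Let $Q$ be stationary with $H(Q)<\infty$. Then $Q=(1-p)Q^a+pQ^s$ for some $p\in[0,1]$ and stationary laws $Q^a,Q^s$, where the marginal of $Q^a$ is absolutely continuous and $Q^s$ has no regularizing jumps.*

*Proof.* Let $A$ be the shift-invariant event that infinitely many regularizing jumps occur at positive times. By Poincaré recurrence, almost surely none occur outside $A$. Let $Q^a$ and $Q^s$ be the conditional laws given $A$ and $A^c$.

On bounded intervals, $Q$ is absolutely continuous with respect to the law of the BPS with the same initial distribution. For a null set $N$ and almost every $t$, Lemma 4.5 therefore gives

$$Q^a(Z_0\in N)=Q^a(Z_t\in N)\le Q^a(\text{fewer than }2d-2\text{ regularizing jumps in }[0,t]).$$

The right-hand side tends to zero as $t\to\infty$. ∎

## 5. Large deviation upper bound

The following lemma turns a law on a finite time interval into an absolutely continuous measure of comparable cost.

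**Lemma 5.1.** *Let $Q'$ be a law on paths on $[0,T]$ with $R_T(Q'\|\mathbb P_\pi)<\infty$ and $Z_0,Z_T\in E_\rho$ almost surely, where $\rho\geq1$. Then there is $\mu\ll\pi$ with*

$$\|\mu-\mathbb E_{Q'}L_T\|_{TV}\le C\rho/T,\qquad T\,I(\mu)\le R_T(Q'\|\mathbb P_\pi)+C\rho .$$

*Proof.* Let $\mu_0$ be the initial law of $Q'$, and put $s=s_\rho$. For $y\in E_\rho$, Lemma 3.1 gives

$$R(\mu_0\|P_s(y,\cdot))\le R(\mu_0\|\pi)+C\rho.$$

Given $Z_T=y$, continue the path for a time $s$ according to $\mathbb P_y$, weighted by the density $d\mu_0/dP_s(y,\cdot)$ evaluated at the endpoint. The resulting law $Q''$ has initial and terminal law $\mu_0$. By the chain rule,

$$R_{T+s}(Q''\|\mathbb P_{\mu_0})\le R_T(Q'\|\mathbb P_{\mu_0})+R(\mu_0\|\pi)+C\rho=R_T(Q'\|\mathbb P_\pi)+C\rho .$$

Take $\mu=\mathbb E_{Q''}L_{T+s}$. It is absolutely continuous because $Q''\ll\mathbb P_\pi$, and it differs from $\mathbb E_{Q'}L_T$ by at most $2s/T$. The last term of (2.3) vanishes for $Q''$, which gives the bound on $I(\mu)$. ∎

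**Proposition 5.2.** *The upper bound in Theorem 4.1(a) holds.*

*Proof.* Let $D$ be a closed ball with centre $y$ and radius $\delta$. Fix $\eta>0$ and put $\rho=\eta T$. By stationarity and (A.2), the $\mathbb P_\pi$-probability that $Z_0$ or $Z_T$ lies outside $E_\rho$ is superexponentially small in $T$.

Let $A=\{L_T(f)\in D;\ Z_0,Z_T\in E_\rho\}$. If $\mathbb P_\pi(A)>0$, apply Lemma 5.1 to $\mathbb P_\pi(\cdot\mid A)$. Since $D$ is convex, we obtain $\mu\ll\pi$ with

$$|\mu(f)-y|\le\delta+C\eta\|f\|_\infty,\qquad I(\mu)\le-T^{-1}\log\mathbb P_\pi(A)+C\eta.$$

Letting $T\to\infty$ and then $\eta\to0$ gives

$$\limsup_{T\to\infty}\frac1T\log\mathbb P_\pi(L_T(f)\in D)\le-\inf\{I(\mu):\mu\ll\pi,\ |\mu(f)-y|<2\delta\}.$$

As $L_T(f)$ is bounded, a finite covering argument proves the upper bound under $\mathbb P_\pi$.

By Markov's inequality and the Borel–Cantelli lemma, the following holds for $\pi$-almost every $z$. For every ball $D$ with rational centre and radius, and all sufficiently large integers $n$,

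$$\mathbb P_z(L_n(f)\in D)\le n^2\,\mathbb P_\pi(L_n(f)\in D).$$

Since $|L_T(f)-L_{\lfloor T\rfloor}(f)|\le2\|f\|_\infty/T$, the same covering argument applies under $\mathbb P_z$. ∎

## 6. Large deviation lower bound

The next bound is of the type found in [Ja90, Wu00, JK08]. Lemma 3.1 allows a short proof.

**Proposition 6.1.** *Let $\mu\ll\pi$ and $\delta>0$. Under $\mathbb P_\pi$ and under every $\mathbb P_z$,*

$$\liminf_{t\to\infty}\frac1t\log\mathbb P\big(|L_t(f)-\mu(f)|<\delta\big)\ge-I(\mu).$$

*Proof.* We may assume $I(\mu)<\infty$. Given $\varepsilon\in(0,1/2)$, choose a stationary $Q$ with marginal $\mu$ and $H(Q)\le I(\mu)+\varepsilon$. For large $\rho$, the event

$$A=\{Z_0,Z_T\in E_\rho,\ (d\mu/d\pi)(Z_0)\le\rho\}$$

has $Q$-probability at least $1-\varepsilon$ for every $T$. By (2.2), the law $Q'=Q(\cdot\mid A)$ on $[0,T]$ satisfies

$$R_T(Q'\|\mathbb P_\pi)\le\log(2\rho)+\frac{TH(Q)+1}{1-\varepsilon},\qquad|\mathbb E_{Q'}L_T(f)-\mu(f)|\le2\varepsilon\|f\|_\infty .$$

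Place $n=\lfloor t/(T+s_\rho)\rfloor$ blocks of length $T$ in $[0,t]$, each preceded by a gap of length $s_\rho$. Let $A_n$ be the event that all blocks have endpoints in $E_\rho$ and that the average of $f$ over the blocks is within $\varepsilon$ of $\mathbb E_{Q'}L_T(f)$. For $z\in E_\rho$, Lemma 3.1 and the Markov property give

$$\mathbb P_z(A_n)\ge e^{-C\rho n}\,\mathbb P_\pi^{\otimes n}(A_n).$$

The law of large numbers gives $Q'^{\otimes n}(A_n)\to1$. Hence, by (2.2), uniformly in $z\in E_\rho$,

$$\liminf_{t\to\infty}\frac1t\log\mathbb P_z(A_n)\ge-\frac{R_T(Q'\|\mathbb P_\pi)+C\rho}{T}.$$

If $\varepsilon$ is small and $T$ is large, then $A_n$ implies $|L_t(f)-\mu(f)|<\delta$ for large $t$. Let $T\to\infty$ and then $\varepsilon\to0$. ∎

*Proof of Theorem 4.1.* Part (a) follows from Propositions 5.2 and 6.1. For (b), choose a convergence-determining sequence $f_1,f_2,\ldots$ in $C_b(E)$, and put $f^k=(f_1,\dots,f_k)$. The sets $\{\mu:|\mu(f^k)-\nu(f^k)|<\delta\}$ form a neighbourhood base at $\nu$. Consequently $J(\nu)=\sup_kJ_{f^k}(\nu(f^k))$.

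Proposition 6.1 now gives the lower bound. Part (a), applied to the countably many $f^k$, gives the upper bound on small neighbourhoods and hence on compact sets. On the torus, $\mathcal P(E)$ is compact. If $J=I$, the upper bound from Section 2.2 applies to every $z$. ∎

## 7. Approximation of singular measures

We now spread a law without refreshments over nearby trajectories. This is the counterpart of the construction with small balls in [MN24].

For a path $\omega$ without refreshments, let $\omega^z$ be the path that starts at $z$ and reflects at the bounce times of $\omega$. Define

$$\mathcal N_T^\varepsilon(\omega)=\Big\{z:\ \omega^z\text{ is defined},\ \sup_{t\le T}|\omega^z_t-\omega_t|\le\varepsilon,\ p_T(\omega^z)\ge e^{-\varepsilon T}p_T(\omega)\Big\}.$$

**Lemma 7.1.** *Suppose that $Q$ has no refreshments, has tight one-time marginals, and realizes $\nu$ at cost $h$. Suppose also that, for some $\chi\ge0$ and every $\varepsilon>0$,*

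$$Q\big(\mathrm{vol}(\mathcal N_T^\varepsilon)\ge e^{-(\chi+\varepsilon)T}\big)\to1\qquad\text{as }T\to\infty.\tag{7.1}$$

*Then $J(\nu)\le h+\chi$.*

*Proof.* Let $\nu_0$ be the initial law of $Q$, and fix a small $\varepsilon>0$. Let $A$ be the intersection of the event in (7.1) with $\{Z_0,Z_T\in E_{\rho-1}\}$. Choose $\rho$ so that $Q(A)\ge1-\varepsilon$ for all large $T$.

Draw $\omega$ from $Q(\cdot\mid A)$, and then draw $z$ uniformly from $\mathcal N_T^\varepsilon(\omega)$. Let $Q'$ be the law of $\omega^z$. The pair $(\omega_0,\omega^z)$ determines $\omega$. By (2.4), its density with respect to $\nu_0\otimes\mathbb P_\pi$ is

$$\frac{1_A(\omega)}{Q(A)}\cdot\frac{dQ}{d\mathbb P_{\nu_0}}(\omega)\cdot\frac{p_T(\omega)}{p_T(\omega^z)}\cdot\frac{1\{z\in\mathcal N_T^\varepsilon(\omega)\}}{\mathrm{vol}(\mathcal N_T^\varepsilon(\omega))\,(d\pi/d\mathrm{vol})(z)},$$

where path laws are restricted to $[0,T]$. Monotonicity of relative entropy and (2.2) give

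$$R_T(Q'\|\mathbb P_\pi)\le\frac{R_T(Q\|\mathbb P_{\nu_0})+1}{1-\varepsilon}+(\chi+2\varepsilon)T+C_\rho ,$$

with $C_\rho$ independent of $T$. Moreover, $Q'$ has endpoints in $E_\rho$, and $d_{BL}(\mathbb E_{Q'}L_T,\mathbb E_QL_T)\le C\varepsilon$. Apply Lemma 5.1, let $T\to\infty$, and then let $\varepsilon\to0$. ∎

*Proof of Theorem 4.2.* Let $Q$ be stationary, with marginal $\nu$ and $H(Q)<\infty$. By Theorem 2.1, it suffices to prove $J(\nu)\le H(Q)$. Since $J$ is convex and $H$ is affine, Proposition 4.6 reduces this to the case where $Q$ has no regularizing jumps. By Lemma 7.1, it remains to verify (7.1) with $\chi=0$.

Under Condition 3.2, $Q$ has no jumps at all. On $\mathbb R^d$ this contradicts stationarity. On the torus, $\mathcal N^\varepsilon_T$ contains a ball of radius $T^{-2}$ for large $T$, and (7.1) follows.

Now let $U$ be spherically symmetric. Fix $\eta>0$ and put $K=e^{\eta T}$. We claim that the following hold on $[0,T]$, with $Q$-probability tending to one.

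1. The path stays in a ball centred at $0$, of radius at most $K$, on whose unit neighbourhood $|\nabla U|$ and $\|\nabla^2U\|$ are at most $K$.
2. There are at most $K^3$ bounces.
3. At every bounce, $\Lambda\ge1/K$.

Since the speed is one, $\sup_{t\le T}|X_t|\le\rho+TL_T(E_\rho^c)$ whenever $L_T(E_\rho^c)<1$. Also $\mathbb E_QL_T(E_\rho^c)=\nu(E_\rho^c)$. Thus $\sup_{t\le T}|X_t|/T\to0$ in probability, and (A.1) gives the first claim.

Under $\mathbb P_\nu$, the number of bounces inside this ball is dominated by a Poisson variable of mean $TK\le K^2$. Such a variable exceeds $K^3$ with superexponentially small probability, so (2.2) gives the second claim.

For the third, let $S$ be the sum of $\log^+(1/\Lambda)$ over the bounces in $[0,1]$. Since $\Lambda(e^{\log^+(1/\Lambda)}-1)\le1$, the exponential supermartingale for jump processes gives $\mathbb E_\nu e^S\le e$. By (2.1), $\mathbb E_QS<\infty$. Hence $\lceil T\rceil\,Q(S>\eta T)\to0$, and stationarity gives the claim.

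We next describe the path explicitly. Let it start at $(x,v)$. Let $\varsigma_t\in\{\pm1\}$ start at $1$ and change sign at each bounce, and put $y_t=x+v\int_0^t\varsigma_udu$. The orthogonal matrix $O(y)=2yy^{\mathsf T}/|y|^2-\mathrm{Id}$ fixes $y$, and maps $-w$ to the reflection of $w$ in $y^\perp$. By induction over the bounce times $t_1<\dots<t_k\le t$,

$$Z_t=(O_ty_t,\ \varsigma_tO_tv),\qquad O_t=O(y_{t_1})\cdots O(y_{t_k}).$$

Since $\nabla U(0)=0$, claims 1 and 3 give $|y_{t_i}|\ge K^{-2}$.

Perturb the starting point by at most $\delta=K^{-13}$, keeping the bounce times. Then $y_t$ changes by $O(K\delta)$, and each orthogonal factor changes by $O(K^3\delta)$. Therefore $Z_t$ changes by $O(K^7\delta)$, and $\log p_T$ changes by $O(K^{12}\delta)$. For large $T$, it follows that $\mathrm{vol}(\mathcal N_T^\varepsilon)\ge cK^{-13(2d-1)}$. As $\eta$ is arbitrary, (7.1) holds with $\chi=0$. ∎

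## 8. Anisotropic Gaussian targets

Throughout this section $U$ is given by (4.1). We bound $J$ from below with a test function that is infinite on $\mathbb A$. Such a function is admissible for absolutely continuous measures, but is not available in the definition of $I$. We then obtain the reverse inequality in the plane from Lemma 7.1.

**Lemma 8.1.** *Let $q\in(0,1)$ and $\varphi=1+|\xi|^{-q}$. There is $C$ such that:*

*(a) $e^{-Ct}|M_t\theta|^{-q}$ is a $\mathbb P_z^0$-supermartingale for all $z\in E$ and $\theta\ne0$;*

*(b) $e^{-Ct}\varphi(Z_t)$ is a $\mathbb P_z$-supermartingale whenever $\xi(z)\neq0$;*

*(c) $\mathbb E_z[\varphi(Z_T);\text{ a refreshment occurs before }T]\le Ce^{CT}$.*

*Proof.* During a flight, $\log|M_t\theta|$ changes at rate at most one. A bounce multiplies $|M_t\theta|^{-q}$ by at most $(1+\kappa\zeta)^q\le1+\kappa\zeta$, and

$$\Lambda\kappa\zeta=2\kappa\Lambda^2/|\nabla U|^2\le2\kappa.$$

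The mean of $\varphi$ just after a refreshment is at most $1+\int|v_d|^{-q}d\sigma<\infty$. Thus the generator applied to either function is at most $C$ times that function. Dynkin's formula, localization and Fatou's lemma give (a) and (b). Part (c) follows from the strong Markov property at the first refreshment. ∎

On $\mathbb A$ we have $\zeta=2/|x_1|$ at a bounce. Put $b=2\kappa-1>1$. By (4.2), an excursion with turning distance $a$ contributes the matrix

$$M(a)=-\begin{pmatrix}b&(b-1)a\\(b+1)/a&b\end{pmatrix}.$$

The next lemma shows that one excursion randomizes the transverse direction.

**Lemma 8.2.** *Let $q\in(0,1)$ and $C_0\ge0$. There is $C$ such that, for all $A\in SL_2(\mathbb R)$ and all unit vectors $\theta$,*

$$\int e^{C_0a}\,|AM(a)\theta|^{-q}\,m(da)\le C\|A\|^{-q}.$$

*Proof.* Let $w(a)=M(a)\theta$, with polar angle $\vartheta(a)$, and put $N=\theta_1^2+a^2\theta_2^2$. A direct computation gives

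$$w_2w_1'-w_1w_2'=\frac{b(b+1)\theta_1^2+2(b^2-1)a\theta_1\theta_2+b(b-1)a^2\theta_2^2}{a^2}\ge\frac{cN}{a^2}.$$

The inequality holds because the quadratic form in $(\theta_1,a\theta_2)$ has determinant $b^2-1>0$. Since $|w|^2\le CN(1+a^{-2})$, the angle is strictly monotone, with $|\vartheta'|\ge c/(1+a^2)$. It takes each value modulo $\pi$ at most twice, because $a\,e\cdot w(a)$ is a polynomial of degree at most two for every vector $e$. Also $|w|\ge\|M(a)\|^{-1}\ge c/(a+a^{-1})$.

For a suitable angle $\vartheta_0$ we have $|Aw|\ge\|A\|\,|w|\,|\cos(\vartheta-\vartheta_0)|$. Changing variables from $a$ to $\vartheta$ bounds the integral by

$$C\|A\|^{-q}\,\sup_{a>0}\Big[ae^{C_0a-a^2/2}(a+a^{-1})^q(1+a^2)\Big]\int_0^\pi|\cos\vartheta|^{-q}d\vartheta .$$

Both the supremum and the last integral are finite. ∎

**Lemma 8.3.** *Let $q\in(0,1)$, $\gamma>\Psi_q(g)$ and $y\in\mathbb A$. Then*

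$$\sup_{T\ge0}\ \sup_{|\theta|=1}\ \mathbb E_y^0\Big[e^{\int_0^T(g(Z_t)-\gamma)dt}\,|M_T\theta|^{-q}\Big]<\infty .$$

*Proof.* Choose $\gamma'\in(\Psi_q(g),\gamma)$. Splitting according to whether $\tau_n\ge\eta n$ gives

$$\Xi_n(\gamma,q)\le e^{-(\gamma-\gamma')\eta n}+e^{\|g-\gamma\|_\infty\eta n}\,\big(e\,\mathbb E^0_oe^{-\tau_1/\eta}\big)^n.$$

Taking $\eta$ small shows that $\sum_n\Xi_n(\gamma,q)<\infty$.

Apply Lemma 8.2 to the first turning distance, and use $\|AM(a)\|\ge\|A\|/\|M(a)\|$ for the second. With $\Xi_0=1$, this gives, for $n\ge1$ and $|\theta|=1$,

$$\mathbb E_o^0\Big[e^{\int_0^{\tau_n}(g-\gamma)}|M_{\tau_n}\theta|^{-q}\Big]\le C\,\Xi_{n-1}(\gamma,q).\tag{8.1}$$

The first positive time $\tau$ at which the process visits $o$ has all exponential moments under $\mathbb P^0_y$. Hölder's inequality and Lemma 8.1(a), applied with an exponent in $(q,1)$, therefore give, for every $C_0$,

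$$\sup_{0\le t\le\infty}\ \sup_{|\theta|=1}\ \mathbb E_y^0\big[e^{C_0(\tau\wedge t)}|M_{\tau\wedge t}\theta|^{-q}\big]<\infty.\tag{8.2}$$

Decompose the path on $[0,T]$ into the piece before its first visit to $o$, a number $n\ge0$ of complete cycles, and a final incomplete cycle. By the strong Markov property, (8.2) controls the first and last pieces, and (8.1) controls the complete cycles. Paths that do not visit $o$ are covered by (8.2). Summing over $n$ proves the lemma. ∎

**Proposition 8.4.** *For $\nu\in\mathcal P(\mathbb A)$ and $g\in C_b(\mathbb A)$, we have $J(\nu)\ge\lambda+\nu(g)-\Psi_1(g)$.*

*Proof.* Extend $g$ to a function in $C_b(E)$. Fix $q\in(0,1)$ and $T>0$. On $\{\xi\ne0\}$ define

$$\Gamma(z)=\log\frac{\mathbb E_z\big[e^{\int_0^Tg(Z_t)dt}\varphi(Z_T)\big]}{\varphi(z)}.$$

Lemma 8.1(b) gives $\Gamma\le CT$. Define $\Gamma_n$ in the same way, with $\varphi_n=\min\{\varphi,n\}$ in place of $\varphi$. Then $\Gamma_n\le\Gamma$ on $\{\varphi\le n\}$, and $\Gamma_n\le T\|g\|_\infty$ elsewhere.

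Let $\mu\ll\pi$, and let $Q$ be stationary with marginal $\mu$. Apply (2.1) to

$$F=\int_0^Tg(Z_t)dt+\log\varphi_n(Z_T)-\log\varphi_n(Z_0)-\Gamma_n(Z_0),$$

for which $\mathbb E_\mu e^F=1$. This gives $T\mu(g)-\mu(\Gamma_n)\le TH(Q)$. Since $\mu(\xi=0)=0$, Fatou's lemma and Theorem 2.1 yield $I(\mu)\ge\mu(g)-\mu(\Gamma)/T$.

Let $\bar\Gamma$ be the upper semicontinuous envelope of $\Gamma$ on $E$. By the portmanteau theorem and the definition of $J$,

$$J(\nu)\ge\nu(g)-\nu(\bar\Gamma)/T.\tag{8.3}$$

To estimate $\bar\Gamma$, let $z_n\to y\in\mathbb A$ with $\xi(z_n)\ne0$. Passing to a subsequence, assume that $\theta_n=\xi(z_n)/|\xi(z_n)|$ converges to some $\theta$. By Lemma 8.1(c),

$$e^{\Gamma(z_n)}\le\frac{Ce^{CT}}{\varphi(z_n)}+e^{-\lambda T}\,\mathbb E^0_{z_n}\Big[e^{\int_0^Tg}|M_T\theta_n|^{-q}\Big].$$

The first term tends to zero. In the second, the law of the bounce times converges in total variation. The integrand converges for every set of bounce times that has positive density under $\mathbb P^0_y$. It is uniformly integrable by Lemma 8.1(a), applied with a larger exponent. Therefore

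$$\bar\Gamma(y)\le-\lambda T+\log\sup_{|\theta|=1}\mathbb E_y^0\Big[e^{\int_0^Tg}|M_T\theta|^{-q}\Big].$$

By Lemma 8.3, $\limsup_{T\to\infty}\bar\Gamma(y)/T\le\Psi_q(g)-\lambda$ for every $y\in\mathbb A$. Since $\bar\Gamma/T\le C$, Fatou's lemma in (8.3) gives $J(\nu)\ge\lambda+\nu(g)-\Psi_q(g)$.

Finally, $q\mapsto\Psi_q(g)$ is convex on $(0,\infty)$ by Hölder's inequality. It is at most $\sup g$ because $\|M_t\|\ge1$, and it exceeds $-\infty$ by Jensen's inequality applied to $\Xi_1$. It is therefore continuous, and we let $q\uparrow1$. ∎

**Proposition 8.5.** *If $d=2$, then $\sup_{\nu\in\mathcal P(\mathbb A)}\{\nu(g)-J(\nu)\}\ge\Psi_1(g)-\lambda$ for every $g\in C_b(\mathbb A)$.*

*Proof.* Let $\gamma<\Psi_1(g)$, and choose $n$ with $\Xi_n(\gamma,1)>1$. For large $K$, this expectation still exceeds one when all $2n$ turning distances are restricted to $[1/K,K]$. Normalizing the restricted integrand defines a law $\mathsf G$ on blocks of $2n$ excursions, for which

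$$\mathbb E_{\mathsf G}\Big[\int_0^{\tau_n}(g-\gamma)\,dt-\log\|M_{\tau_n}\|\Big]-R(\mathsf G\|m^{\otimes2n})>0.\tag{8.4}$$

Let $Q$ start at $o$ and concatenate independent blocks with law $\mathsf G$. Put $\ell=\mathbb E_{\mathsf G}\tau_n$ and

$$\nu=\frac1\ell\,\mathbb E_{\mathsf G}\int_0^{\tau_n}\delta_{Z_t}dt,\qquad h=\lambda+\frac{R(\mathsf G\|m^{\otimes2n})}\ell,\qquad\chi=\frac{\mathbb E_{\mathsf G}\log\|M_{\tau_n}\|}\ell .$$

By the chain rule, $R_T(Q\|\mathbb P_o)$ is at most $\lambda T$ plus $R(\mathsf G\|m^{\otimes2n})$ times the mean number of blocks begun by time $T$. The renewal theorem then shows that $Q$ realizes $\nu$ at cost $h$. Inequality (8.4) says that $\nu(g)-h-\chi>\gamma-\lambda$. By Lemma 7.1, it remains to verify (7.1).

We perturb the path at its midpoint, so that the transverse expansion acts for only half of the time in each direction. Fix $\varepsilon>0$ and put $\delta=1/T$. At time $T/2$, take any state $(x',v')$ with the same sign of the first velocity component and with

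$$|x_1'-x_1|\le\delta,\qquad|\xi'|\le\delta e^{-(\chi+\varepsilon)T/2}.$$

These states have volume at least $c\delta^3e^{-(\chi+\varepsilon)T}$. Run each of them forwards and backwards, with the original bounce times.

As long as $|\xi'|\le\delta$, we have $|v'_1-v_1|\le\delta^2$, and hence $|x_1'-x_1|\le2\delta$. Bounces occur at $|x_1|\in[1/K,K]$. Each of them therefore reverses the sign of $v_1'$, and its coefficient $\zeta$ changes by $O(\delta)$. The matrix of a complete block thus has norm at most $1+O(\delta)$ times its unperturbed norm. Its inverse has the same norm, and matrices of incomplete blocks are uniformly bounded.

There are $O(T)$ blocks. By the law of large numbers, with $Q$-probability tending to one, the unperturbed logarithmic norms in each half of $[0,T]$ sum to at most $(\chi+\varepsilon/2)T/2$. On this event, $|\xi'|\le C\delta e^{-\varepsilon T/4}$ in both time directions. By induction over flights and bounces, the bound $|\xi'|\le\delta$ thus holds throughout $[0,T]$ when $T$ is large.

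The perturbed path stays within $O(\delta)$ of the original, and $\log p_T$ changes by $O(\delta T)=O(1)$. Its initial point therefore lies in $\mathcal N_T^{\varepsilon}$ for large $T$. The map from the state at time $T/2$ to the initial point preserves volume. Since $\varepsilon$ is arbitrary, (7.1) follows. ∎

*Proof of Theorem 4.3.* The first inequality in (4.3) is Proposition 8.4. If $d=2$, Propositions 8.4 and 8.5 show that the convex conjugate of $J|_{\mathcal P(\mathbb A)}$ is $\Psi_1-\lambda$. This restriction is convex and lower semicontinuous, so the Fenchel–Moreau theorem gives equality.

For the second inequality, let $\theta$ have nonnegative entries and put $w=-M(a)\theta$. Then $w$ has nonnegative entries, and the Cauchy–Schwarz inequality gives

$$w_1w_2\ge\big(b+\sqrt{b^2-1}\big)^2\theta_1\theta_2 .$$

Start from $\theta=(1,1)/\sqrt2$ and use $|w|^2\ge2w_1w_2$. We obtain

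$$\|M_{\tau_n}\|\ge\big(b+\sqrt{b^2-1}\big)^{2n}=(\sqrt\kappa+\sqrt{\kappa-1})^{4n}.$$

For $g=0$, the definition of $\gamma_\kappa$ now gives $\Xi_n(-\gamma_\kappa,1)\le1$ for all $n$. Hence $\Psi_1(0)\le-\gamma_\kappa$.

Finally, $\mathbb P^0_{\pi_{\mathbb A}}$ realizes $\pi_{\mathbb A}$ at cost $\lambda$, so $I(\pi_{\mathbb A})\le\lambda$. ∎

*Proof of Corollary 4.4.* The first assertion follows from Theorems 4.2 and 4.3.

Let $Q$ start at $o$, have no refreshments, and have independent turning distances with law $m(\cdot\mid a\le K)$. By renewal theory, it realizes a measure $\nu_K$ with $\nu_K(f)=0$ at cost

$$h_K=\lambda-\frac{\log m((0,K])}{2\int a\,m(da\mid a\le K)}.$$

As $K\to\infty$, $h_K\to\lambda$. For large $K$ we thus have $I(\nu_K)\le h_K<\lambda+\gamma_\kappa$. By (2.2), we also have $\mathbb P_o(L_T(f)=0)\ge e^{-(h_K+o(1))T}$.

It remains to show that $J_f(0)\ge\lambda+\gamma_\kappa$, and we may assume that $J_f(0)$ is finite. Choose $\mu_n\ll\pi$ with $\mu_n(f)\to0$ and $I(\mu_n)\to J_f(0)$. Since $f=1$ outside a compact set, the sequence is tight. Any limit point $\nu$ satisfies $\nu(f)=0$ and $I(\nu)\le J(\nu)\le J_f(0)$.

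By Theorem 2.1, $\nu$ is the marginal of a stationary law of finite entropy. Under that law the position remains on $\mathbb Re_1$, so the velocity is $\pm e_1$. Hence $\nu\in\mathcal P(\mathbb A)$, and (4.3) gives $J(\nu)\ge\lambda+\gamma_\kappa$. ∎
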